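\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\vphi}{\varphi}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}

\newtheorem{pr}{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Attracting fermions in the lowest Landau level]{Ground states and spectral gap of attracting fermions in the lowest Landau level}
\author{Claude}
\date{Autonomous unpublished manuscript}

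\begin{abstract}
Particles in the lowest Landau level of the plane are considered, with a pair potential that is a convex increasing function of the logarithm of the distance. The ground states are determined for every number of particles and every permutation symmetry. For spinless fermions they are the maximum density droplet and its center of mass excitations. An ordering of energy levels of Lieb-Mattis type is established. For the two-dimensional Coulomb attraction, the first excited state is identified and the spectral gap is obtained in closed form.
\end{abstract}

\maketitle

\section{Introduction}

We determine the ground states of $N$ fermions in the lowest Landau level (LLL) that attract each other through a radial subharmonic potential. This class contains the two-dimensional Coulomb potential $\log|z|^2$ and all the powers $|z|^a$ with $a>0$. For the Coulomb potential we further prove that the spectral gap of $N\ge2$ spinless fermions is exactly
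\begin{equation}\label{gap}
\gamma_N=\frac{N(N-2b_N)}{N^2-1},\qquad b_N=4^{-N}\binom{2N}{N}.
\end{equation}

For bosons the ground state has long been understood. Wilkin, Gunn and Smith \cite{WGS} showed that a contact attraction leaves the internal motion in its most compact state, all the angular momentum being carried by the center of mass. The most compact state of fermions is the Vandermonde determinant, known as the maximum density droplet \cite{MYJ}. It is an eigenstate for any central interaction, and its energy is computed in \cite{MMO}. One expects it to be the ground state when the interaction is attractive. M\"oller, Jolicoeur and Regnault \cite{MJR} observed this numerically for short range attractions on the sphere, together with an analogous droplet of spin zero. For large $N$ the expectation is supported by the Riesz rearrangement inequality, since the Pauli principle bounds the density. That argument concerns only the leading order of the energy and does not separate the droplet from its edge excitations. We know of no earlier proof valid for all $N$, apart from the case of the harmonic potential, where the energy is a linear function of the internal angular momentum.

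Our starting point is the familiar description of LLL fermions by a complex Gaussian matrix \cite{Gin,CJR}. In this picture the excitation energy is a covariance between two plurisubharmonic functions, and its sign is given by the correlation inequality of Barthe and Cordero-Erausquin \cite{BC}. We derive from their semigroup computation a lower bound that is uniform in the dimension. It gives the uniqueness of the ground state and a gap. For the Coulomb potential the covariance becomes an integral over the matrices with a multiple eigenvalue, and the geometry of this hypersurface leads to \eqref{gap}. Our results do not cover the short range attractions of \cite{MJR}, for which the question remains open.

We proceed in four steps. The Hamiltonian and the droplet states are defined in Section 2. Section 3 relates them to Gaussian matrices and contains the basic estimate. The ground states and the ordering of their energies are obtained in Section 4, and the Coulomb gap in Section 5. Some open questions are listed in Section 6, and two computations are placed in an appendix.
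\vspace{2mm}

{\bf Notations:} On a Hermitian space $\C^D$, $\EE$ is the integral against the density $\rho(Z)=\pi^{-D}e^{-|Z|^2}$, and $\|G\|^2=\EE|G|^2$. Monomials are orthogonal, with $\|Z^\alpha\|^2=\alpha!$, and $\partial_j$ is the adjoint of $Z_j$. Hence $\sum_j\|\partial_jG\|^2=p\|G\|^2$ if $G$ is a homogeneous polynomial of degree $p$. We abbreviate plurisubharmonic to psh. For real $x\ge1$ we set
\begin{equation}\label{phi}
h_x=\int_0^1\frac{1-s^x}{1-s}\,ds,\qquad
\vphi(x)=\frac{h_x}{x}=\int_0^\infty te^{-t}(1-e^{-t})^{x-1}\,dt .
\end{equation}
Thus $h_p=1+\frac12+\dots+\frac1p$ for integer $p$. The function $h_x$ is increasing, and $\vphi$ is decreasing and convex.

\section{The Hamiltonian and the droplet states}

We begin with the model and its symmetries. Throughout, $N\ge2$. The state space of $N$ distinguishable particles in the LLL is the Fock space $\cF$ of entire functions $\Psi(z_1,\dots,z_N)$ with $\|\Psi\|<\infty$.

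\begin{definition}
A pair potential $u$ is admissible if $u(z)=f(\log|z|)$, where $f:\mathbb R\to\mathbb R$ is convex, nondecreasing and nonconstant, and if $u(z)\le C(1+|z|)^C$ for some $C$. The Hamiltonian $\cH$ is defined on polynomials by
\begin{equation}\label{ham}
\langle\Phi,\cH\Psi\rangle=\EE\big[\overline\Phi\,V\,\Psi\big],\qquad V(z)=\sum_{i<j}u(z_i-z_j).
\end{equation}
\end{definition}

\begin{remark}
Admissible potentials are subharmonic on $\C$. The condition on $f$ says that the force is attractive and that its product with the distance does not decrease.
\end{remark}

Let $z_*=(z_1+\dots+z_N)/N$, and let $\cR_L$ be the space of homogeneous polynomials of degree $L$ that are invariant under a common translation of the variables. We have the orthogonal decomposition
\begin{equation}\label{dec}
\cF=\bigoplus_{k,L\ge0}z_*^k\,\cR_L .
\end{equation}
Since $V$ is invariant under translations and rotations, $\cH$ preserves each summand and acts only on the factor $\cR_L$. We regard $\cH$ as the self-adjoint direct sum of these finite matrices.

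Choose real orthonormal linear coordinates on $\C^N$, one of which is $w=(z_1-z_2)/\sqrt2$. The term of $\cH$ that belongs to the pair $(1,2)$ acts on $w$ alone. It multiplies $w^m$ by the Haldane pseudopotential \cite{Hal}
\begin{equation}\label{pseudo}
v_m=\frac1{m!}\int_0^\infty u(\sqrt{2x})\,x^me^{-x}\,dx .
\end{equation}

\subsection{Permutation symmetry}
Let $\lambda$ be a partition of $N$ with columns of lengths $n_1,\dots,n_r$. Split the variables into consecutive blocks of these sizes, and let $\Delta_\lambda$ be the product of the Vandermonde determinants of the blocks. Its degree is $n(\lambda)=\sum_a\binom{n_a}2$, and it describes $r$ concentric droplets. Bosons correspond to $\lambda=(N)$. Spinless fermions correspond to $\lambda=(1^N)$, in which case we write $\Delta$ for $\Delta_\lambda$.

We use two standard facts on the symmetric group \cite{Ful}. The permutations of $\Delta_\lambda$ span the irreducible Specht module $S^\lambda$. By Young's rule, $S^\mu$ contains a nonzero vector that is antisymmetric in each block of $\lambda$ if and only if $\mu\le\lambda$ in the dominance order. The isotypic components of type $\lambda$ are denoted by $\cF^\lambda$ and $\cR^\lambda_L$. They are preserved by $\cH$. Finally, we set
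\begin{equation}
E_\lambda=\frac{\langle\Delta_\lambda,\cH\Delta_\lambda\rangle}{\|\Delta_\lambda\|^2}.
\end{equation}

\section{A relation with Gaussian matrices}

The purpose of this section is to bound from below the energy of the states that are antisymmetric in each block.

\subsection{The energy as a covariance}
A nonzero element of $\cR_{n(\lambda)+p}$ with this antisymmetry has the form $\Delta_\lambda g$. Here $g$ is a translation invariant homogeneous polynomial of degree $p$, symmetric in each block. We call such a $g$ an \emph{excitation of degree $p$}, and we put
\begin{equation}
e(g)=\frac{\langle\Delta_\lambda g,\cH\Delta_\lambda g\rangle}{\|\Delta_\lambda g\|^2}-E_\lambda .
\end{equation}

Consider the space $\mathfrak g=\gl_{n_1}\oplus\dots\oplus\gl_{n_r}$ of block diagonal matrices, with the Hilbert-Schmidt norm. Let $z_1,\dots,z_N$ be the eigenvalues of $Z\in\mathfrak g$, listed block by block, and define
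\[
G(Z)=g(z_1,\dots,z_N),\qquad U(Z)=V(z_1,\dots,z_N).
\]
Then $G$ is a homogeneous polynomial of degree $p$ in the entries of $Z$. Both functions are invariant under conjugation by block diagonal matrices and under $Z\mapsto Z+\zeta I$.

Where the eigenvalues are distinct they are locally holomorphic in $Z$, so $U$ is psh there. Moreover $U$ is bounded above by a polynomial in $|Z|$. By the removable singularity theorem \cite{Kli}, the restriction of $U$ to this set extends to a psh function on $\mathfrak g$. From now on $U$ denotes the extension.

By Ginibre's theorem \cite{Gin}, the eigenvalues of a standard Gaussian element of $\mathfrak g$ have a density proportional to $|\Delta_\lambda(z)|^2e^{-|z|^2}$. Therefore $E_\lambda=\EE U$, and
\begin{equation}\label{cov}
e(g)\,\|G\|^2=\EE\big[U|G|^2\big]-\EE U\;\EE|G|^2=\Cov(U,|G|^2).
\end{equation}

\subsection{A formula for the covariance}
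The next lemma is the computation of Barthe and Cordero-Erausquin \cite{BC}, in the form that we need. For $Z,W\in\C^D$ we write
\[
Z_t=e^{-t/2}Z+(1-e^{-t})^{1/2}\,W,
\]
and $\EE_W$ is the Gaussian average over $W$. If $U$ is psh, the derivatives $U_{j\bar k}=\partial_j\bar\partial_kU$ form a positive semidefinite matrix of measures.

\begin{lemma}\label{lemcov}
Let $U\not\equiv-\infty$ be a psh function on $\C^D$, bounded above by a polynomial in $|Z|$, and let $G$ be a homogeneous polynomial. Then
\begin{equation}\label{covform}
\Cov(U,|G|^2)=\sum_{j,k}\int M_{jk}\,\rho\;dU_{j\bar k},\qquad
M_{jk}(Z)=\int_0^\infty te^{-t}\,\EE_W\Big[\overline{\partial_jG(Z_t)}\,\partial_kG(Z_t)\Big]dt .
\end{equation}
In particular $\Cov(U,|G|^2)\ge0$.
\end{lemma}

\begin{proof}
Let $P_tf(Z)=\EE_Wf(Z_t)$. On polynomials in $Z,\overline Z$ that are invariant under $Z\mapsto e^{i\theta}Z$, the generator $\mathcal L$ of this semigroup has the two expressions
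\[
\mathcal L=\sum_j(\partial_j-\overline Z_j)\bar\partial_j=\sum_k(\bar\partial_k-Z_k)\partial_k .
\]
Take $f=|G|^2-\|G\|^2$. The coefficients of the polynomial $P_tf$ are $O(e^{-t})$. Hence $k_0=\int_0^\infty tP_tf\,dt$ is an invariant polynomial, with $\mathcal L^2k_0=f$ and $\partial_k\bar\partial_jk_0=M_{jk}$. The second differential operator above commutes with $\bar\partial_j$, so that
\[
\sum_{j,k}\partial_j\bar\partial_k(M_{jk}\rho)
=\rho\sum_{j,k}(\partial_j-\overline Z_j)(\bar\partial_k-Z_k)\partial_k\bar\partial_jk_0
=\rho\,\mathcal L^2k_0=\rho f .
\]
The mean of $U$ over the ball $|Z|\le R$ is nondecreasing in $R$. Together with the upper bound on $U$, this shows that the integral of $|U|$ over the ball grows at most polynomially. The same is then true of the masses of the measures $U_{j\bar k}$. We may therefore multiply the last identity by $U$ and integrate by parts, which gives \eqref{covform}. The sign follows because $(M_{jk})$ is an average of matrices $(X_j\overline X_k)$.
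\end{proof}

\subsection{The basic estimate}
We return to the function $U$ on $\mathfrak g$ and introduce the positive semidefinite Hermitian form
\[
\cQ(X)=\sum_{j,k}X_j\overline X_k\int\rho\;dU_{j\bar k},\qquad X\in\mathfrak g .
\]
Let $\kappa_\lambda$ be its minimum over the traceless matrices of norm one.

\begin{pr}\label{basic}
For every admissible $u$ we have $\kappa_\lambda>0$, and every excitation $g$ of degree $p\ge1$ satisfies
\begin{equation}\label{bas}
e(g)\ge\kappa_\lambda\,h_p .
\end{equation}
\end{pr}

\begin{proof}
Fix $Z$, $t$ and a direction $X$. As a polynomial in $W$, the derivative $\partial_XG(Z_t)$ has the top homogeneous part $(1-e^{-t})^{(p-1)/2}\partial_XG(W)$. Homogeneous parts are orthogonal, so
\[
\EE_W|\partial_XG(Z_t)|^2\ge(1-e^{-t})^{p-1}\|\partial_XG\|^2 .
\]
By \eqref{phi}, the matrix $(M_{jk}(Z))$ thus dominates $\vphi(p)\big(\EE[\overline{\partial_jG}\,\partial_kG]\big)$ at every point $Z$. Lemma \ref{lemcov} gives
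\[
\Cov(U,|G|^2)\ge\vphi(p)\,\EE\big[\cQ(\overline{\nabla G})\big].
\]
The matrix $\nabla G$ is traceless, because $G(Z+\zeta I)=G(Z)$. The right-hand side is therefore at least $\vphi(p)\,\kappa_\lambda\,p\,\|G\|^2$, and \eqref{bas} follows from \eqref{cov}.

Suppose now that $\kappa_\lambda=0$. The traceless elements of the kernel of $\cQ$ form a nonzero subspace, invariant under conjugation by block diagonal unitary matrices. An irreducible subspace of $\mathfrak g$ is either some $\fsl_{n_a}$ or a line of matrices that are scalar on each block. Hence the kernel contains a matrix $X=\diag(x)$ whose entries are not all equal.

Since $\rho>0$, the measure $\sum X_j\overline X_kU_{j\bar k}$ vanishes. The convolutions of $U$ with radial mollifiers are then harmonic on every complex line parallel to $X$. They decrease to $U$, so on each such line $U$ is harmonic or identically $-\infty$. Take the line through $\diag(z)$, where the $z_i$ are distinct. For all but finitely many $\zeta$,
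\[
U\big(\diag(z+\zeta x)\big)=\sum_{i<j}u\big(z_i-z_j+\zeta(x_i-x_j)\big)>-\infty .
\]
Every term is subharmonic in $\zeta$, so every term is harmonic. Choosing $x_i\ne x_j$, we find that $u$ is harmonic on $\C$. Being radial, it is constant, which is excluded.
\end{proof}

\begin{remark}\label{virial}
For spinless fermions the constant is explicit. By Schur's lemma $\cQ$ is a multiple of the squared norm on $\fsl_N$, and $\cQ(I)=0$. Its trace is
\[
\sum_j\int\rho\;dU_{j\bar j}=\EE\big[U\,(|Z|^2-N^2)\big]=\frac12\,\frac{d}{ds}\,\EE\,U(sZ)\Big|_{s=1}.
\]
For $u=|z|^a$ this gives $\kappa_{(1^N)}=aE_{(1^N)}/(2N^2-2)$. For $u=\log|z|^2$ the trace is $\binom N2$, and $\kappa_{(1^N)}$ equals
\begin{equation}\label{kappaN}
\kappa_N=\frac{N}{2(N+1)} .
\end{equation}
\end{remark}

\section{The ground states and the ordering of energy levels}

We now draw the consequences of Proposition \ref{basic} for the spectrum of $\cH$.

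\begin{theorem}\label{ground}
Let $u$ be admissible and let $\lambda$ be a partition of $N$.

(i) The bottom of the spectrum of $\cH$ on $\cF^\lambda$ is the eigenvalue $E_\lambda$. Its eigenspace is $\bigoplus_{k\ge0}z_*^k\,S^\lambda$.

(ii) For $p\ge1$, all eigenvalues of $\cH$ on $\cR^\lambda_{n(\lambda)+p}$ are at least $E_\lambda+\kappa_\lambda h_p$. In particular $E_\lambda$ is isolated in the spectrum on $\cF^\lambda$.

(iii) If $\mu<\lambda$ in the dominance order, then $E_\mu>E_\lambda$.
\end{theorem}

\begin{proof}
Every irreducible submodule of $\cR_L^\lambda$ contains a nonzero vector that is antisymmetric in the blocks of $\lambda$, hence divisible by $\Delta_\lambda$. It follows that $\cR^\lambda_L=0$ for $L<n(\lambda)$ and that $\cR^\lambda_{n(\lambda)}=S^\lambda$. On this irreducible module $\cH$ is the scalar $E_\lambda$.

An eigenspace of $\cH$ in $\cR^\lambda_{n(\lambda)+p}$ is a submodule. It thus contains a vector $\Delta_\lambda g$ with $g$ an excitation of degree $p$, and \eqref{bas} gives (ii). Statement (i) then follows from \eqref{dec}.

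If $\mu<\lambda$, Young's rule provides a nonzero vector $\Delta_\lambda g$ in $S^\mu$. Here $g$ is not constant, since $\Delta_\lambda\in S^\lambda$. Therefore $E_\mu-E_\lambda=e(g)>0$.
\end{proof}

For spinless fermions, the unique state of least energy with angular momentum $\binom N2+k$ is thus $z_*^k\Delta$. For fermions of spin $\frac12$ and total spin $S$, the partition $\lambda$ has columns of lengths $N/2+S$ and $N/2-S$. By (iii) the least energy increases strictly with $S$, and for even $N$ the ground state is the singlet made of two equal droplets. This is the ordering that Lieb and Mattis proved for electrons on a line \cite{LM}.

\subsection{Potentials that decay at infinity}
The conclusion of Theorem \ref{ground}(i) is stable enough to reach some potentials that are not admissible.

\begin{pr}\label{stable}
Let $u_\epsilon$ be locally integrable nondecreasing functions of $|z|$ that increase to an admissible $u$ on $\C\setminus\{0\}$ as $\epsilon\downarrow0$. For given $N$ and all small $\epsilon$, the ground states of the Hamiltonian with potential $u_\epsilon$ on $\cF^\lambda$ are those of Theorem \ref{ground}(i).
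\end{pr}

\begin{proof}
For every $\epsilon$ the Hamiltonian acts on $S^\lambda$ by a scalar, which is at most $E_\lambda$. Note that $u(z)\to\infty$ as $|z|\to\infty$. For small $\epsilon$, the negative parts of the $u_\epsilon$ are therefore dominated by one integrable function. By \eqref{pseudo}, they contribute at least $-C$ to the energy of any unit vector, where $C\ge0$ does not depend on $\epsilon$.

Choose $R$ such that $u_\epsilon(R)\ge2(|E_\lambda|+C+1)$ for all small $\epsilon$. In any state of $\cR_L$, the variable $N^{-1}\sum_{i<j}|z_i-z_j|^2$ has the Gamma distribution with parameter $L+N-1$. Hence there is an $L_0$ such that, for $L>L_0$, some pair is at distance at least $R$ with probability at least $\frac12$. The energy of such a state is at least $E_\lambda+1$. On the finitely many spaces $\cR_L^\lambda$ with $n(\lambda)<L\le L_0$ the Hamiltonians converge to $\cH$, and Theorem \ref{ground}(ii) applies.
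\end{proof}

Both $(1-|z|^{-\epsilon})/\epsilon$ and $-K_0(\epsilon|z|)-\log\epsilon$ increase to $\log|z|$, up to an additive constant. The proposition thus covers the attraction $-|z|^{-\epsilon}$ and the screened Coulomb attraction $-K_0(\epsilon|z|)$, for $\epsilon$ below a threshold that may depend on $N$.

\subsection{The role of subharmonicity}
Lemma \ref{lemcov} shows that $\Delta_\lambda$ minimizes the energy among the states antisymmetric in each block for a wider class of $V$. It is enough that $V\not\equiv-\infty$ be psh, polynomially bounded above, rotation invariant and symmetric in each block. This allows for radial traps, for mixtures with different pair potentials, and for many-body forces.

Monotonicity alone does not suffice in this generality. Take three spinless fermions and
\[
V=u(z_1+z_2-2z_3)+u(z_2+z_3-2z_1)+u(z_3+z_1-2z_2).
\]
If $u$ is admissible, $\Delta$ is a ground state. Take instead $u=-\epsilon^{-1}e^{-|z|^2/\epsilon}$. As $\epsilon\to0$, the energy of a fixed polynomial state tends to a negative constant times the probability of degree zero in $z_1+z_2-2z_3$. By Appendix \ref{three}, this probability is $\frac14$ for $\Delta$ and $\frac5{16}$ for $\Delta\sum_i(z_i-z_*)^2$. So $\Delta$ is not a ground state when $\epsilon$ is small.

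\section{The Coulomb attraction and its spectral gap}

We now take $u(z)=\log|z|^2$ and $\lambda=(1^N)$. We first sharpen Proposition \ref{basic}. We then compute the energy of the quadrupole excitation
\[
q=\sum_i(z_i-z_*)^2
\]
and show that every other excitation lies above it.

\subsection{Matrices with a multiple eigenvalue}
Here $U=\log|F|$, where $F$ is the discriminant of the characteristic polynomial of $Z\in\gl_N$. Let $\Sigma=\{F=0\}$. On its regular part, let $\nu(Z)$ be a unit normal, and let $\sigma$ be the probability measure proportional to $\rho$ times the area. We write $e_{ij}$ for the matrix units and consider the subspace
\[
\fm=\{Z:\ Z_{i1}=0\ \text{for } i>1,\quad Z_{Nj}=0\ \text{for } j<N,\quad Z_{11}=Z_{NN}\}.
\]
Its orthogonal complement has dimension $2N-2$ and equals $[\gl_N,e_{N1}]$. The following lemma rests on the classical description of $\Sigma$ as the dual variety of the orbit of $e_{N1}$ \cite{Tev}.

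\begin{lemma}\label{dual}
The hypersurface $\Sigma$ is irreducible. There is a nonzero homogeneous polynomial $J$ on $\fm$ such that
\begin{equation}\label{area}
\int_\Sigma\Phi(Z,\nu(Z))\,d\sigma(Z)=\frac{\EE_{\fm}\big[|J(Z)|^2\,\Phi(Z,e_{N1})\big]}{\EE_{\fm}|J|^2}
\end{equation}
for every measurable $\Phi\ge0$ that is invariant under simultaneous unitary conjugation of its arguments and does not depend on the phase of $\nu$. Here $\EE_\fm$ is the Gaussian average on $\fm$.
\end{lemma}

\begin{proof}
Let $P\subset GL_N$ be the stabilizer of the first coordinate line and of the hyperplane on which the last coordinate vanishes, and let $\mathfrak p$ be its Lie algebra. The group $P$ preserves $\fm$. Conjugation defines a holomorphic map from the vector bundle $GL_N\times_P\fm$ to $\Sigma$. It is onto, because a matrix with a multiple eigenvalue can be made triangular with this eigenvalue in the first and last positions. Hence $\Sigma$ is irreducible. The map is one-to-one on the dense Zariski open set where the matrix has $N-1$ distinct eigenvalues and is not diagonalizable, since the left and right eigenlines of the double eigenvalue are then unique.

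The unitary group acts transitively on $GL_N/P$. We give the bundle the invariant measure on the base and the Lebesgue measure on the fibres, and compute the Jacobian at a point $Z$ of the fibre $\fm$. Along the fibre, the differential is the inclusion of $\fm$. Since $[\xi,Z]_{N1}=0$ for every $\xi$, it induces on the quotient the complex linear map
\[
\gl_N/\mathfrak p\longrightarrow\{X:X_{N1}=0\}/\fm,\qquad\xi\longmapsto[\xi,Z].
\]
Both spaces have dimension $2N-3$. The determinant $J(Z)$ of this map is a homogeneous polynomial, nonzero by generic injectivity, and the real Jacobian is a constant times $|J(Z)|^2$. At a generic $Z\in\fm$ the tangent space of $\Sigma$ is $\{X_{N1}=0\}$, so that $\nu=e_{N1}$. The area formula gives \eqref{area}.
\end{proof}

\begin{pr}\label{sharp}
Let
\[
\theta_N=\frac{2(2N-1)(N+1)}{N^2(N+3)} .
\]
Every excitation $g$ of degree $p\ge1$ satisfies
\begin{equation}\label{sh}
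e(g)\ge\kappa_N\,p\;\vphi\big(1+\theta_N(p-1)\big).
\end{equation}
If $p\le3$, then $e(g)\ge\kappa_N\,p$.
\end{pr}

\begin{proof}
By the Poincar\'e-Lelong formula, $\rho\,dU_{j\bar k}$ is a constant times $\overline\nu_j\nu_k\,d\sigma$. By Remark \ref{virial} the constant is $\binom N2$. Put $Q=\partial G/\partial Z_{N1}$. Lemmas \ref{lemcov} and \ref{dual} give
\begin{equation}\label{exact}
\Cov(U,|G|^2)=\binom N2\int_0^\infty te^{-t}\;
\frac{\EE_W\EE_\fm\big[|J(Z)|^2\,|Q(Z_t)|^2\big]}{\EE_\fm|J|^2}\;dt .
\end{equation}

For fixed $W$ and $t$, the function $Z\mapsto|Q(Z_t)|^2$ is psh on $\fm$. By Lemma \ref{lemcov}, replacing $J$ by $1$ can only decrease \eqref{exact}. (This case of the lemma is Bombieri's inequality \cite{BBEM}.) After the replacement, $Z_t$ is a Gaussian matrix with variance $1$ on $\fm$ and $1-e^{-t}$ on $\fm^\perp$. Write $Q=\sum_nQ_n$, where $Q_n$ is homogeneous of degree $n$ in the coordinates of $\fm^\perp$. The mean of $|Q(Z_t)|^2$ is then $\sum_n(1-e^{-t})^n\|Q_n\|^2$. By \eqref{phi} and the convexity of $\vphi$,
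\begin{equation}\label{jensen}
\Cov(U,|G|^2)\ge\binom N2\sum_n\vphi(n+1)\|Q_n\|^2\ge\binom N2\|Q\|^2\,\vphi(1+\bar n),
\end{equation}
where
\[
\bar n\,\|Q\|^2=\sum_nn\|Q_n\|^2=\sum_X\|\partial_XQ\|^2
\]
and $X$ runs over an orthonormal basis of $\fm^\perp$ that contains $e_{N1}$.

The form $X\mapsto\|\partial_XG\|^2$ is invariant under unitary conjugation, vanishes at $I$, and has trace $p\|G\|^2$. Schur's lemma gives
\begin{equation}\label{Qnorm}
\|Q\|^2=\frac{p\,\|G\|^2}{N^2-1}.
\end{equation}

We treat the second derivatives in the same way. To a symmetric tensor $T\in\fsl_N\otimes\fsl_N$ corresponds a second order operator $\partial_T$. The tensor $X\cdot Y=\frac12(X\otimes Y+Y\otimes X)$ corresponds to $\partial_X\partial_Y$. The form $T\mapsto\|\partial_TG\|^2$ is invariant and has trace $p(p-1)\|G\|^2$. Let $\mathcal C$ be the submodule generated by $e_{N1}\otimes e_{N1}$. It is irreducible, with highest weight twice the highest root, and
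\[
\dim\mathcal C=\binom{N+1}2^2-N^2=\frac{N^2(N-1)(N+3)}4 .
\]
On $\mathcal C$ the form therefore equals $\beta|T|^2$, with $0\le\beta\le p(p-1)\|G\|^2/\dim\mathcal C$.

Since $\fm^\perp=[\gl_N,e_{N1}]$, every tensor $X\cdot e_{N1}$ with $X\in\fm^\perp$ belongs to $\mathcal C$. Its squared norm is $1$ for $X=e_{N1}$, and $\frac12$ for each of the other $2N-3$ basis vectors. Hence
\[
\bar n\,\|Q\|^2=\frac{2N-1}2\,\beta .
\]
With \eqref{Qnorm} this gives $\bar n\le\theta_N(p-1)$. Inequality \eqref{sh} now follows from \eqref{cov}, \eqref{kappaN}, \eqref{jensen} and \eqref{Qnorm}.

If $p\le3$, the equivariant map $T\mapsto\partial_TG$ takes its values in the constants or in the linear forms on $\fsl_N$. These spaces have smaller dimension than the irreducible module $\mathcal C$. So $\beta=0$ and $\bar n=0$, and we conclude with $\vphi(1)=1$.
\end{proof}

\subsection{The quadrupole excitation}
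Let $W_N$ be the mean number of pairs with relative angular momentum $m=1$ in the state $\Delta$. In Appendix \ref{pairs} it is shown that
\begin{equation}\label{WN}
W_N=2N-4Nb_N,\qquad W_{N+1}-W_N=2-2b_N .
\end{equation}

\begin{lemma}\label{quad}
We have
\[
e(q)=\kappa_N\Big(2+\frac{W_N}{N(N-1)}\Big)=\gamma_N .
\]
\end{lemma}

\begin{proof}
We use a double commutator, as in the single mode approximation \cite{GMP}. Take real orthonormal coordinates $w,y_2,\dots,y_{N-1}$ on the hyperplane $z_*=0$. Then $q=w^2+\sum y_j^2$, and its adjoint is $q^*=\partial_w^2+\sum\partial_{y_j}^2$. The polynomial $q^*\Delta$ is antisymmetric and of lower degree than $\Delta$, so it vanishes. On $\cR_L$ we have $[q^*,q]=4L+2(N-1)$. Since $\Delta$ is an eigenvector of $\cH$, we obtain
\[
\|q\Delta\|^2=2(N^2-1)\|\Delta\|^2,\qquad
e(q)\,\|q\Delta\|^2=\big\langle\Delta,[q^*,[\cH,q]]\,\Delta\big\rangle .
\]
The contribution of the pair $(1,2)$ to the double commutator multiplies $w^m$ by
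\[
(m+2)(m+1)(v_{m+2}-v_m)-m(m-1)(v_m-v_{m-2}),
\]
the second term being absent for $m=1$. Only odd $m$ occur in $\Delta$. By \eqref{pseudo}, $v_m$ equals $h_m$ up to an additive constant. The multiplier is thus $5$ for $m=1$ and $4$ for $m\ge3$. Summing over the pairs gives
\[
e(q)=\frac{2N(N-1)+W_N}{2(N^2-1)} .
\]
Both stated expressions follow from \eqref{kappaN} and \eqref{WN}.
\end{proof}

\subsection{The gap}

\begin{theorem}\label{gapthm}
Let $u(z)=\log|z|^2$ and $N\ge2$. On antisymmetric functions, the two lowest points of the spectrum of $\cH$ are $E_{(1^N)}$ and $E_{(1^N)}+\gamma_N$, with $\gamma_N$ given by \eqref{gap}. The corresponding eigenspaces are the closed spans of the vectors $z_*^k\Delta$ and of the vectors $z_*^k\,q\,\Delta$, $k\ge0$.
\end{theorem}

\begin{proof}
There is no excitation of degree $1$, and those of degree $2$ are the multiples of $q$. In view of Theorem \ref{ground} and Lemma \ref{quad}, it remains to show that $e(g)>\gamma_N$ in every degree $p\ge3$.

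For $N=2$ the internal states are the odd powers $w^m$, with energies $h_m$ up to a constant, and the claim is clear. Let $N\ge3$. Since $W_N\le\binom N2$, we have $\gamma_N\le\frac52\kappa_N$. The last statement of Proposition \ref{sharp} thus settles $p=3$.

Next, put $x=1+\theta_N(p-1)$. The right-hand side of \eqref{sh} is $\kappa_N\,(p/x)\,h_x$. It increases with $p$, because $\theta_N<1$.

If $N\ge4$, then $\theta_N\le\frac23$, this being equivalent to $N^3-3N^2-3N+3\ge0$. For $p\ge4$ we get
\[
e(g)\ge4\vphi(3)\,\kappa_N=\Big(2+\frac49\Big)\kappa_N .
\]
This exceeds $\gamma_N$ if $W_N<\frac49N(N-1)$. The latter inequality holds for $N=4$, where $W_4=\frac{29}8$. It extends to all larger $N$, because $W_{N+1}-W_N<2<\frac89N$.

If $N=3$, then $\theta_3=\frac{20}{27}$ and $\gamma_3=\frac{19}8\kappa_3$. For $p\ge5$ we get
\[
e(g)\ge5\vphi(4)\,\kappa_3=\frac{125}{48}\,\kappa_3>\gamma_3 .
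\]
The translation invariant symmetric polynomials in three variables are generated by $q$ and a cubic. The only excitation of degree $4$ is therefore $q^2$, up to a factor, and $e(q^2)>e(q)$ by Appendix \ref{three}.
\end{proof}

The first values are $\gamma_2=\frac56$ and $\gamma_3=\frac{57}{64}$, and $\gamma_N\to1$ as $N\to\infty$.

\section{Conclusion}

We have shown that subharmonic attraction in the lowest Landau level always selects the most compact state allowed by the statistics. This holds for every number of particles, and the energies of these states are ordered by dominance. For the Coulomb attraction of spinless fermions, the lowest excitation is the quadrupole and its energy is given by \eqref{gap}.

Several questions are left open. We expect the droplet to be the ground state for every pair potential that increases with the distance, including $-1/|z|$ and the short range attractions of \cite{MJR}. Proposition \ref{stable} does not prove this, and the three-body example of Section 4 shows that a proof must use the two-body nature of the force. It would also be of interest to obtain the analogous results on the sphere, where the droplet is the multiplet of largest angular momentum.

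\appendix

\section{Two computations}

\subsection{Pairs with relative angular momentum one}\label{pairs}
The state $\Delta$ is the Slater determinant of the orbitals $1,z,\dots,z^{N-1}$. Hence $W_N$ is the sum over $0\le a<b<N$ of the probability of $m=1$ in the unit vector $(z_1^az_2^b-z_1^bz_2^a)/\sqrt{2\,a!\,b!}$. Substituting $z_{1,2}=(x\pm w)/\sqrt2$ and keeping the term linear in $w$, we find that this probability is
\[
\frac{2(b-a)^2\,(a+b-1)!}{2^{a+b}\,a!\,b!}.
\]
Therefore
\[
W_{N+1}-W_N=\frac2N\sum_{a=0}^{N-1}(N-a)^2\,t_a,\qquad t_a=2^{-N-a}\binom{N+a-1}{a}.
\]
The sum $\sum_{a<N}t_a$ equals $\frac12$, since it is the probability that a fair coin shows $N$ heads before $N$ tails. Put $s_a=2at_a$. Then
\[
s_{a+1}=(N+a)t_a,\qquad s_{a+1}-s_a=(N-a)t_a,\qquad s_N=Nb_N .
\]
Summation by parts gives
\[
\sum_{a<N}(N-a)^2t_a=\sum_{a<N}s_{a+1}=2N\sum_{a<N}t_a-\sum_{a<N}(N-a)t_a=N-Nb_N .
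\]
This is the second formula in \eqref{WN}. The first follows by induction, because $W_1=0$ and $4(N+1)b_{N+1}-4Nb_N=2b_N$.

\subsection{Three particles}\label{three}
These states go back to Laughlin \cite{Lau}. Let $w=(z_1-z_2)/\sqrt2$ and $y=(z_1+z_2-2z_3)/\sqrt6$, so that $q=w^2+y^2$. The table gives each state up to a factor, the probabilities of the degrees $m=1,3,5,7$ in $w$, and the energy for $v_m=h_m$.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|l|l|c}
&\text{polynomial}&\text{probabilities}&\text{energy}\\ \hline
\Delta&3wy^2-w^3&\frac34,\ \frac14&\frac{29}{8}\\
q\Delta&3wy^4+2w^3y^2-w^5&\frac9{16},\ \frac18,\ \frac5{16}&\frac{289}{64}\\
q^2\Delta&3wy^6+5w^3y^4+w^5y^2-w^7&\frac{27}{64},\ \frac{15}{64},\ \frac1{64},\ \frac{21}{64}&\frac{3337}{640}
\end{array}
\]
Thus $e(q)=\frac{57}{64}$, in agreement with \eqref{gap}, and $e(q^2)=\frac{1017}{640}$. In each row, the last probability is also the probability of degree zero in $y$.

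\end{document}
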